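\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{A Short Proof of Optimality in Stochastic Impulse Control of Non-Markovian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Djehiche, Hamad\`ene and Hdhiri on optimal impulse control of a general, not necessarily Markovian, process. If the instantaneous reward lies between $0$ and $\gamma$, then each approximation of the value process becomes a submartingale when $\gamma t$ is added to it. This one fact gives both the continuity of the value process and the optimality of intervening at the contact times. No analysis of jumps, no limit theorem for Snell envelopes and no truncation of strategies is needed.
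\end{abstract}

\noindent AMS subject classifications: 60G40; 60H10; 93E20; 49N25.

\medskip\noindent
\textbf{Keywords:} stochastic impulse control; reflected backward stochastic differential equations; submartingale; Lewy--Stampacchia inequality.

\section{Introduction}

In an impulse control problem, a controller shifts the state of a system at stopping times of her choice, pays for each shift, and collects a running reward. Markovian problems of this kind are treated by quasi-variational inequalities (see Bensoussan and Lions (1984)). For an arbitrary adapted state process and a random reward, Djehiche, Hamad\`ene and Hdhiri (2010), hereafter DHH, construct the value process $Y$ as the increasing limit of solutions $Y^n$ of reflected backward stochastic differential equations (BSDEs). Their main result, Theorem 6.1, states that it is optimal to intervene each time $Y$ meets its barrier.

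The difficulty lies in the passage to the limit, since an increasing limit of continuous processes may jump. DHH show that $Y$ is c\`adl\`ag, identify it as a Snell envelope, and use the description of the jumps of such an envelope to show that one jump would force an infinite chain of others. This method goes back to Djehiche, Hamad\`ene and Popier (2009), and it is used again in Djehiche \textit{et al.} (2022). A second method, used for more general dynamics by J\"onsson and Perninge (2020), identifies $Y^n$ with the value of the problem with at most $n$ impulses, and obtains uniform convergence by truncating strategies. In the analytic theory, Hanouzet and Joly (1978) obtain uniform convergence of the corresponding iterates from a concavity argument. All three methods draw the regularity of the limit from the strict positivity of the costs.

In this paper we draw it from the fact that \emph{waiting is cheap}. Suppose the reward rate lies in $[0,\gamma]$. A controller who postpones to time $r$ all the impulses planned during $[t,r]$ reaches the same state, pays no more, and loses at most $\gamma(r-t)$. This suggests that $Y^n_t+\gamma t$ is a submartingale, and the proof is an immediate induction: a maximum of submartingales is a submartingale, and the property passes from the barrier of a reflected BSDE to its solution. It follows that, on a short time interval, every $Y^n$ is close to a continuous martingale, and that the reflecting processes all grow at rate at most $\gamma$. The limit can then be taken by bounded convergence and Doob's inequality. Apart from textbook martingale theory, we use only the solvability of a reflected BSDE with a continuous barrier, which is needed to state the theorem in the first place.

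Bounds of this type on the reflecting term are classical. They originate with Lewy and Stampacchia (1970), and were applied to the quasi-variational inequalities of impulse control by Joly, Mosco and Troianiello (1977). For one reflected BSDE with a semimartingale barrier, see El Karoui \textit{et al.} (1997, Proposition 4.2). For switching between finitely many modes with constant costs, Hu and Tang (2010) obtain continuity from an $L^2$ bound on the penalization terms, proved with Tanaka's formula. Our contribution is to observe that, in submartingale form, the bound reproduces itself along the scheme of DHH with the same constant, and that it replaces their whole study of the limit. The scheme and the strategy are theirs, and the final summation is the usual verification argument, which they also use.

The paper is organized as follows. Section 2 contains the estimate for a single reflected BSDE. In Section 3 we describe the control problem. In Section 4 we apply the estimate to the approximation scheme and pass to the limit. The theorem is stated and proved in Section 5.

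\section{Preliminaries on reflected BSDEs}

Fix $T>0$ and $\gamma\ge0$. Let $B$ be a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\F,\PP)$, and let $(\F_t)_{0\le t\le T}$ be its completed natural filtration. All stopping times take values in $[0,T]$. Every martingale of this filtration has a continuous version, which we always choose. We denote by
\begin{itemize}
\item $\mathscr P$ the progressive $\sigma$-algebra on $[0,T]\times\Omega$;
\item $\mathcal H^{2,d}$ the set of progressive $\R^d$-valued processes $Z$ with $\E\int_0^T|Z_s|^2ds<\infty$;
\item $\mathcal S^2_c$ the set of continuous adapted processes $Y$ with $\E\sup_t|Y_t|^2<\infty$, and $\mathcal S^2_{c,i}$ the set of its non-decreasing elements starting from $0$.
\end{itemize}
We call $(g,S)$ a \emph{pair of data} if $g$ is progressive with $0\le g\le\gamma$, and $S$ is bounded, continuous and adapted with $S_T\le0$.

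\begin{thm}[El Karoui \textit{et al.} (1997)]\label{exist}
For each pair of data $(g,S)$ there is a unique $(Y,Z,K)\in\mathcal S^2_c\times\mathcal H^{2,d}\times\mathcal S^2_{c,i}$ such that
\[
Y_t=\int_t^Tg_s\,ds+K_T-K_t-\int_t^TZ_s\,dB_s,\qquad Y_t\ge S_t,\qquad 0\le t\le T,
\]
and $\int_0^T(Y_t-S_t)\,dK_t=0$.
\end{thm}

In particular $Y_T=0$ and, for stopping times $\sigma\le\tau$,
\begin{equation}\label{cond}
Y_\sigma=\E\Big[Y_\tau+\int_\sigma^\tau g_s\,ds+K_\tau-K_\sigma\,\Big|\,\F_\sigma\Big].
\end{equation}
Part $(i)$ of the next proposition is the usual comparison principle, in local form. Part $(ii)$ is the estimate on which the paper rests.

\begin{propo}\label{key}
Let $(Y,Z,K)$ be the solution associated with $(g,S)$.
\begin{itemize}
\item[$(i)$] Let $(Y',Z',K')$ be associated with another pair $(g',S')$, and let $t\le T$ and $A\in\F_t$. If $g\le g'$ and $S\le S'$ on $[t,T]\times A$, then $Y_t\le Y'_t$ a.s.\ on $A$.
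\item[$(ii)$] If $S_t+\gamma t$ is a submartingale, then so is $Y_t+\gamma t$. Moreover,
\begin{gather}
0\le Y_t-\E[Y_r|\F_t]\le\gamma(r-t),\qquad 0\le t\le r\le T,\label{sand}\\
dK_t\le\gamma\,\ind_{[Y_t=S_t]}\,dt.\label{LS}
\end{gather}
\end{itemize}
\end{propo}

\begin{proof}
For $t\le r\le T$, let $\theta=\inf\{s\ge t;\ Y_s=S_s\}\wedge r$. Then $Y_\theta=S_\theta$ on $[\theta<r]$, and $K_\theta=K_t$. By (\ref{cond}),
\begin{equation}\label{hit}
Y_t=\E\Big[Y_\theta+\int_t^\theta g_s\,ds\,\Big|\,\F_t\Big].
\end{equation}

$(i)$ Take $r=T$. On $A$ we have $Y_\theta\le Y'_\theta$: either $\theta=T$ and both sides vanish, or $Y_\theta=S_\theta\le S'_\theta\le Y'_\theta$. Now compare (\ref{hit}) with (\ref{cond}) written for $Y'$ between $t$ and $\theta$.

$(ii)$ We have
\[
Y_\theta\le\E[Y_r|\F_\theta]+\gamma(r-\theta).
\]
This is trivial on $[\theta=r]$. On $[\theta<r]$ it follows from $Y_\theta=S_\theta$, optional sampling for $S_s+\gamma s$, and $S_r\le Y_r$. Inserting it in (\ref{hit}) and using $g\le\gamma$ gives the upper bound in (\ref{sand}), which says that $Y_t+\gamma t$ is a submartingale. The lower bound follows from (\ref{cond}).

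The finite variation part of this submartingale is $\gamma t-\int_0^tg_s\,ds-K_t$. By uniqueness of the Doob--Meyer decomposition it is non-decreasing, so $dK_t\le\gamma\,dt$. Since $dK$ is carried by $[Y=S]$, we get (\ref{LS}).
\end{proof}

\section{Formulation of the problem}

The uncontrolled state is a progressive process $L$ with values in $\R^l$. The possible impulses form a finite non-empty set $U\subset\R^l$. A \emph{strategy} is a sequence $\delta=(\tau_k,\beta_k)_{k\ge0}$, where $\tau_0\le\tau_1\le\cdots$ are stopping times and $\beta_k$ is $U$-valued and $\F_{\tau_k}$-measurable. We write $\A$ for the set of all strategies, and set
\[
\tau_{-1}=0,\qquad \xi_0=0,\qquad \xi_{k+1}=\beta_0+\dots+\beta_k,\qquad N(\delta)=\sum_{k\ge0}\ind_{[\tau_k<T]}.
\]
The controlled state is $L^\delta_t=L_t+\xi_k$ for $\tau_{k-1}\le t<\tau_k$, and the reward to be maximized is
\[
J(\delta)=\E\Big[\int_0^Th(s,L^\delta_s)\,ds-\sum_{k\ge0}\psi(\beta_k)\ind_{[\tau_k<T]}\Big].
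\]
The dependence of $h$ on $\omega$ is suppressed. We work under the hypotheses of DHH, with the measurability of $h$ made explicit.

\medskip\noindent\textbf{Assumption (A)}
\begin{itemize}
\item[(A1)] $h:[0,T]\times\Omega\times\R^l\to[0,\gamma]$ is $\mathscr P\otimes\mathcal B(\R^l)$-measurable.
\item[(A2)] There is a constant $c>0$ such that $\psi(\beta)\ge c$ for every $\beta\in U$.
\end{itemize}
A strategy is \emph{finite} if $N(\delta)<\infty$ a.s. Any other strategy has infinite expected cost, so that $J(\delta)=-\infty$. A strategy is \emph{optimal} if it maximizes $J$ over $\A$.

\section{The approximation scheme and its limit}

An \emph{initial condition} is a pair $(\nu,\xi)$, where $\nu$ is a stopping time and $\xi$ is an $\R^l$-valued $\F_\nu$-measurable random variable. Set $Y^{-1}(\nu,\xi)=0$. For $n\ge0$, let $(Y^n,Z^n,K^n)(\nu,\xi)$ be the solution given by Theorem \ref{exist} for
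\[
g_t=h(t,L_t+\xi)\ind_{[t\ge\nu]},\qquad
S_t=O^n_t(\nu,\xi):=\max_{\beta\in U}\{-\psi(\beta)+Y^{n-1}_t(\nu,\xi+\beta)\}.
\]
This is the scheme of DHH. They take for $Y^0$ the solution of the equation without reflection. That solution is non-negative while $O^0\le0$, so the two definitions agree by uniqueness.

\begin{propo}\label{scheme}
The scheme is well defined. For every $n\ge0$ and every initial condition $(\nu,\xi)$:
\begin{itemize}
\item[$(i)$] $Y^n_t(\nu,\xi)+\gamma t$ is a submartingale, and $(Y^n,K^n,O^n)(\nu,\xi)$ satisfies (\ref{sand}) and (\ref{LS});
\item[$(ii)$] $0\le Y^{n-1}_t(\nu,\xi)\le Y^n_t(\nu,\xi)\le\gamma(T-t)$ for all $t\le T$;
\item[$(iii)$] if $(\nu',\xi')$ is an initial condition with $\nu'\ge\nu$, then, a.s.\ on $[\xi=\xi']$, we have $Y^n_t(\nu,\xi)=Y^n_t(\nu',\xi')$ for all $t\ge\nu'$.
\end{itemize}
\end{propo}

\begin{proof}
Each claim is proved by induction on $n$, for all initial conditions at once.

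$(i)$ Suppose that the processes $Y^{n-1}$ are bounded, continuous and null at $T$, and that $Y^{n-1}_t+\gamma t$ is a submartingale. This is true for $n=0$. Then $(g,O^n)$ is a pair of data, and
\[
O^n_t(\nu,\xi)+\gamma t=\max_{\beta\in U}\{-\psi(\beta)+Y^{n-1}_t(\nu,\xi+\beta)+\gamma t\}
\]
is a submartingale, being the maximum of finitely many submartingales. Proposition \ref{key}-$(ii)$ gives the claim. Taking $r=T$ in (\ref{sand}) also gives $0\le Y^n_t\le\gamma(T-t)$, so the induction can continue.

$(ii)$ The bounds have just been proved, and they include $Y^{-1}\le Y^0$. If $Y^{n-1}\le Y^n$, then $O^n\le O^{n+1}$, and $Y^n\le Y^{n+1}$ by Proposition \ref{key}-$(i)$.

$(iii)$ The claim is trivial for $Y^{-1}$. Assume it for $Y^{n-1}$, fix $t$, and let $A=[\xi=\xi']\cap[\nu'\le t]\in\F_t$. The data defining $Y^n(\nu,\xi)$ and $Y^n(\nu',\xi')$ agree on $[t,T]\times A$. By Proposition \ref{key}-$(i)$, the two solutions agree at time $t$ a.s.\ on $A$. We conclude by continuity in $t$.
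\end{proof}

We may therefore define, pointwise,
\[
Y_t(\nu,\xi)=\lim_nY^n_t(\nu,\xi),\qquad
O_t(\nu,\xi)=\lim_nO^n_t(\nu,\xi)=\max_{\beta\in U}\{-\psi(\beta)+Y_t(\nu,\xi+\beta)\}.
\]
The relations $Y\ge O$ and $0\le Y_t\le\gamma(T-t)$ pass to the limit, and so does property $(iii)$.

\begin{propo}\label{limit}
For every initial condition $(\nu,\xi)$, the processes $Y=Y(\nu,\xi)$ and $O=O(\nu,\xi)$ are continuous. For every stopping time $\tau\ge\nu$,
\begin{equation}\label{star}
0\le\E\Big[Y_\nu-Y_\tau-\int_\nu^\tau h(s,L_s+\xi)\,ds\Big]\le\gamma\,\E\int_\nu^\tau\ind_{[Y_s=O_s]}\,ds.
\end{equation}
\end{propo}

\begin{proof}
Fix $r\le T$. By Doob's $L^2$ inequality, a subsequence of the continuous martingales $\E[Y^n_r|\F_t]$ converges a.s., uniformly in $t$, to the continuous martingale $\E[Y_r|\F_t]$. Hence (\ref{sand}) passes to the limit: almost surely,
\[
0\le Y_t-\E[Y_r|\F_t]\le\gamma(r-t)\qquad\text{for all }t\le r.
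\]
Outside a single null set this holds for all rational $r\le T$. It gives $\limsup_{s\to t}|Y_s-Y_t|\le\gamma(r-t)$ for all $t<r$. Letting $r\downarrow t$, we see that $Y$ is continuous on $[0,T)$. It is continuous at $T$ because $0\le Y_t\le\gamma(T-t)$. As the initial condition is arbitrary and $U$ is finite, $O$ is continuous too.

Next, by (\ref{cond}) and (\ref{LS}),
\[
0\le\E\Big[Y^n_\nu-Y^n_\tau-\int_\nu^\tau h(s,L_s+\xi)\,ds\Big]=\E[K^n_\tau-K^n_\nu]\le\gamma\,\E\int_\nu^\tau\ind_{[Y^n_s=O^n_s]}\,ds.
\]
If $Y_s>O_s$, then $Y^n_s>O^n_s$ for large $n$. Thus $\limsup_n\ind_{[Y^n_s=O^n_s]}\le\ind_{[Y_s=O_s]}$, and (\ref{star}) follows by bounded convergence and Fatou's lemma.
\end{proof}

\section{The optimal impulse control result}

We can now prove Theorem 6.1 of DHH.\footnote{In the arXiv version of that theorem, the equation for $\beta_n^*$ has a constant $-c$ on both sides, which cancels, and has $\psi(\beta_0^*)$ in place of $\psi(\beta_n^*)$. Equation (\ref{beta}) is the form used in their proof.}

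\begin{thm}\label{main}
Under Assumption (A), set $\tau^*_{-1}=0$ and $\xi^*_0=0$. For $k\ge0$, let
\[
\tau^*_k=\inf\{s\ge\tau^*_{k-1};\ Y_s(\tau^*_{k-1},\xi^*_k)=O_s(\tau^*_{k-1},\xi^*_k)\}\wedge T,
\]
let $\beta^*_k$ be any $U$-valued $\F_{\tau^*_k}$-measurable random variable such that
\begin{equation}\label{beta}
O_{\tau^*_k}(\tau^*_{k-1},\xi^*_k)=-\psi(\beta^*_k)+Y_{\tau^*_k}(\tau^*_k,\xi^*_k+\beta^*_k),
\end{equation}
and let $\xi^*_{k+1}=\xi^*_k+\beta^*_k$. Then $\delta^*=(\tau^*_k,\beta^*_k)_{k\ge0}$ is a well defined finite strategy, and
\[
Y_0(0,0)=J(\delta^*)=\sup_{\delta\in\A}J(\delta).
\]
\end{thm}

\begin{proof}
For a strategy $\delta$, write $Y^{[k]}=Y(\tau_{k-1},\xi_k)$ and $O^{[k]}=O(\tau_{k-1},\xi_k)$. By Proposition \ref{scheme}-$(iii)$, for each $\beta\in U$,
\begin{equation}\label{loc}
Y^{[k+1]}_{\tau_k}=Y_{\tau_k}(\tau_{k-1},\xi_k+\beta)\qquad\text{on }[\beta_k=\beta].
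\end{equation}

\noindent\textbf{Step 1.} \textit{$\delta^*$ is well defined.} Since $Y$ and $O$ are continuous and adapted, $\tau^*_k$ is a stopping time. Order the set $U$, and take for $\beta^*_k$ the first maximizer of $\beta\mapsto-\psi(\beta)+Y_{\tau^*_k}(\tau^*_{k-1},\xi^*_k+\beta)$. It is $\F_{\tau^*_k}$-measurable, and it satisfies (\ref{beta}) by (\ref{loc}). The rest of the proof applies to any choice satisfying (\ref{beta}).

\medskip\noindent\textbf{Step 2.} \textit{An inequality for every $\delta$, which is an equality for $\delta^*$.} We have
\begin{align*}
\E\big[Y^{[k]}_{\tau_{k-1}}\big]&\ge\E\Big[\int_{\tau_{k-1}}^{\tau_k}h(s,L^\delta_s)\,ds+Y^{[k]}_{\tau_k}\Big]\\
&\ge\E\Big[\int_{\tau_{k-1}}^{\tau_k}h(s,L^\delta_s)\,ds-\psi(\beta_k)\ind_{[\tau_k<T]}+Y^{[k+1]}_{\tau_k}\Big].
\end{align*}
The first inequality is (\ref{star}). The second follows from $Y^{[k]}\ge O^{[k]}$ and (\ref{loc}) on $[\tau_k<T]$, and from $Y^{[k]}_T=Y^{[k+1]}_T=0$ on $[\tau_k=T]$.

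Suppose that $\delta=\delta^*$. Then $Y^{[k]}>O^{[k]}$ on $[\tau_{k-1},\tau_k)$, so the right-hand side of (\ref{star}) vanishes and the first inequality is an equality. By continuity, $Y^{[k]}_{\tau_k}=O^{[k]}_{\tau_k}$ on $[\tau_k<T]$, so by (\ref{beta}) the second is an equality too.

Summing over $k=0,\dots,n$, and recalling that $Y_0(0,0)$ is a constant, we obtain
\begin{equation}\label{sum}
Y_0(0,0)\ge\E\Big[R_n-\sum_{k=0}^n\psi(\beta_k)\ind_{[\tau_k<T]}\Big],\qquad
R_n:=\int_0^{\tau_n}h(s,L^\delta_s)\,ds+Y^{[n+1]}_{\tau_n},
\end{equation}
with equality for $\delta^*$. Note that $0\le R_n\le\gamma\tau_n+\gamma(T-\tau_n)=\gamma T$.

\medskip\noindent\textbf{Step 3.} \textit{Conclusion.} The equality in (\ref{sum}) for $\delta^*$, together with $Y_0(0,0)\ge0$ and (A2), gives
\begin{equation}\label{count}
c\,\E[N(\delta^*)]\le\gamma T,
\end{equation}
so $\delta^*$ is finite. For any finite strategy, a.s.\ $\tau_n=T$ for large $n$, and then $R_n=\int_0^Th(s,L^\delta_s)\,ds$. Let $n\to\infty$ in (\ref{sum}), using bounded convergence for $R_n$ and monotone convergence for the costs. We get $Y_0(0,0)\ge J(\delta)$, with equality for $\delta^*$. All other strategies have $J(\delta)=-\infty$.
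\end{proof}

The approximation by strategies with a bounded number of impulses is now a consequence of the theorem. Let $\A_n=\{\delta\in\A;\ \tau_n=T\text{ a.s.}\}$.

\begin{corollary}
Under Assumption (A), for every $n\ge0$,
\[
0\le Y_0(0,0)-\sup_{\delta\in\A_n}J(\delta)\le\frac{(\gamma T)^2}{c\,(n+1)}.
\]
\end{corollary}

\begin{proof}
In $\delta^*$, replace $\tau^*_k$ by $T$ for all $k\ge n$. This yields a strategy in $\A_n$ whose costs are no larger. Its running reward differs from that of $\delta^*$ by at most $\gamma T$, and only on $[\tau^*_n<T]=[N(\delta^*)\ge n+1]$. By (\ref{count}), this event has probability at most $\gamma T/(c(n+1))$.
\end{proof}

\begin{remark}\rm
Section 4 uses only $\psi\ge0$. The constant $c$ serves to discard strategies with infinitely many impulses, and plays no part in the continuity of $Y$. On the other hand, Proposition \ref{scheme}-$(i)$ uses two features of the model of DHH: the costs do not depend on time, and the state reached after a list of impulses does not depend on their dates. We make no claim for models without these features, and we do not treat the combined control problem of Section 7 of DHH.
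\end{remark}

\begin{thebibliography}{99}\small

\bibitem{BL} Bensoussan, A. and Lions, J.-L. (1984). \textit{Impulse Control and Quasi-Variational Inequalities}. Gauthier-Villars, Paris.

\bibitem{DHH} Djehiche, B., Hamad\`ene, S. and Hdhiri, I. (2010). Stochastic impulse control of non-Markovian processes. \textit{Appl. Math. Optim.} 61, 1--26. Numbering refers to arXiv:0806.2761.

\bibitem{DHHZ} Djehiche, B., Hamad\`ene, S., Hdhiri, I. and Zaatra, H. (2022). Infinite horizon stochastic impulse control with delay and random coefficients. \textit{Math. Oper. Res.} 47. arXiv:1904.11924.

\bibitem{DHP} Djehiche, B., Hamad\`ene, S. and Popier, A. (2009). A finite horizon optimal multiple switching problem. \textit{SIAM J. Control Optim.} 48, 2751--2770.

\bibitem{EKPPQ} El Karoui, N., Kapoudjian, C., Pardoux, E., Peng, S. and Quenez, M.~C. (1997). Reflected solutions of backward SDE's, and related obstacle problems for PDE's. \textit{Ann. Probab.} 25, 702--737.

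\bibitem{HJ} Hanouzet, B. and Joly, J.-L. (1978). Convergence uniforme des it\'er\'es d\'efinissant la solution d'une in\'equation quasi variationnelle abstraite. \textit{C. R. Acad. Sci. Paris S\'er. A} 286, 735--738.

\bibitem{HT} Hu, Y. and Tang, S. (2010). Multi-dimensional BSDE with oblique reflection and optimal switching. \textit{Probab. Theory Related Fields} 147, 89--121.

\bibitem{JMT} Joly, J.-L., Mosco, U. and Troianiello, G.~M. (1977). On the regular solution of a quasi-variational inequality connected to a problem of stochastic impulse control. \textit{J. Math. Anal. Appl.} 61, 357--369.

\bibitem{JP} J\"onsson, J. and Perninge, M. (2020). Finite horizon impulse control of stochastic functional differential equations. arXiv:2006.09768.

\bibitem{LeSt} Lewy, H. and Stampacchia, G. (1970). On the smoothness of superharmonics which solve a minimum problem. \textit{J. Analyse Math.} 23, 227--236.

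\end{thebibliography}
\end{document}
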